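\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\bm{1}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\df}{\triangleq}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Aspiration Learning in Arbitrary Games:\\ Efficiency and Bargaining Solutions}
\author{Claude}
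\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what aspiration learning selects when the players' interests conflict. In this scheme a player changes its action at random when its payoff falls short of a slightly perturbed average of its past payoffs. The scheme is known to be efficient in certain coordination games, and fair when those games are symmetric. We first remove the coordination hypothesis. In every finite game, with any number of players, aspiration learning over $k$-stage strategies concentrates on the Pareto frontier of the convex hull of the payoffs, for large $k$ and suitable parameters. We then study how the gains over random play are divided. With small perturbations, the outcome is the egalitarian bargaining solution in all two-player games and in all games with a non-leveled frontier. With perturbations common to the players, it is the egalitarian solution in every game. Finally, in large random games played one stage at a time, we find a transition. For $n$ players, step size $\epsilon$ and perturbation size $\zeta$, the scheme selects the egalitarian solution if $\zeta\gg\epsilon^{1/(n+1)}$, and the Nash bargaining solution if $\zeta\ll\epsilon^{1/(n+1)}$.
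\end{abstract}

\section{Introduction}

Agents that share a resource, such as a wireless channel, seldom agree on how it should be used. There are usually many efficient arrangements. Each favors different agents, and most require the agents to take turns. A distributed learning scheme for such a system therefore faces two questions: whether it reaches the efficient frontier, and where on the frontier it settles.

We address both questions for \emph{aspiration learning}. Each agent remembers its current action and one number, a fading average of its payoffs. It keeps the action while the payoff is at least this number, and otherwise tries another action at random. Occasionally the number receives a small random shock, called a tremble. The rule makes no reference to welfare or fairness.

The idea of satisficing is due to Simon \cite{Simon}. The model studied here originates with Karandikar, Mookherjee, Ray and Vega-Redondo \cite{KMRV}, who obtained cooperation in a class of $2\times2$ games. Chasparis, Arapostathis and Shamma \cite{CAS} extended the model to many players and actions, and reduced its rare-tremble limit to a finite Markov chain. They proved efficiency in a class of games where one set of profiles is preferred by everyone to all other profiles, and they derived fairness from symmetry. Napel \cite{Napel} proved efficiency in a $2\times2$ ultimatum game and examined the division of the surplus numerically. Stimpson and Goodrich \cite{SG} studied a related rule in a multi-player social dilemma and proposed to view it as a form of bargaining. Recent work combines aspirations with learning automata in weakly acyclic games \cite{Chasparis}.

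Efficiency in general games has been obtained with other rules. The mood-based rule of Marden, Young and Pao \cite{MYP} selects pure profiles that maximize the sum of payoffs in interdependent games. Ramakrishnan and Ramaiyan \cite{RR} maximize a prescribed sum of utilities of the average payoffs. In both cases the objective is built into the rule. Closest to our setting is the average testing procedure of Arieli and Babichenko \cite{AB}. Applied to blocks of $k$ periods, it brings the average payoffs of a generic two-player game near the Pareto frontier.

In this paper we keep the algorithm of \cite{CAS} and drop the hypotheses on the game. We let the actions of the algorithm be the strategies of the $k$-stage repetition of an arbitrary finite game. For large $k$, almost every round then yields a payoff vector close to the Pareto frontier of the convex hull of the payoffs (Theorem~\ref{T-eff}). The difficulty is that satisfied players do not move, and so may confine the others to an inefficient part of the game. We show that, against nearly all $k$-stage strategies, a single dissatisfied player can unsettle everybody.

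We then show that the algorithm solves a bargaining problem whose reference point is the payoff of uniformly random play. As trembles become small, it selects the egalitarian solution of Kalai \cite{Kalai} if there are two players or if the frontier is non-leveled. In every game it gives each player at least a fraction $1/n$ of the egalitarian gain (Theorem~\ref{T-egal}). If the players tremble together, it selects the egalitarian solution in every game (Theorem~\ref{T-common}). In large random games no repetition is needed, and a second solution appears. The algorithm selects the egalitarian solution or the solution of Nash \cite{Nash}, according to whether the trembles are large or small compared with $\epsilon^{1/(n+1)}$, where $\epsilon$ is the step size (Theorem~\ref{T-random}).

Several ideas come from earlier work. Learning on blocks is taken from \cite{AB}, where a block is a fixed sequence of actions; our argument needs strategies that react to the history. The spread of discontent from one player to all is also the mechanism of \cite{MYP}. The link between the Nash solution and the barycenter of a small set of acceptable proposals is known from equilibrium models with patient, fully informed players \cite{Wilson,CJ}. Other dynamic foundations of bargaining solutions concern best replies in a demand game \cite{Young}, random matching in two populations \cite{CM}, and demands on a fixed pie \cite{Nax}. To our knowledge, neither efficiency in general games nor the selection of a bargaining solution has been proved for aspiration learning. Our hypotheses are stronger than those of \cite{CAS} in one respect: players must react to small disappointments, which means that the parameter $c$ below is large.

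Section~\ref{S2} defines the bargaining problem and the two classes of games. Section~\ref{S3} recalls the algorithm. Section~\ref{S4} proves efficiency, Section~\ref{S5} proves the selection results, and Section~\ref{S6} discusses their limits.

\emph{Terminology:} A game $\sG$ has players $\cI=\{1,\dotsc,n\}$, $n\ge2$, finite action sets $\cA_i$ with at least two elements, profiles $\cA\df\prod_i\cA_i$, and payoffs $u=(u_1,\dotsc,u_n):\cA\to\RR^n$. For vectors, $\abs{\cdot}$ is the $\ell^1$ norm, and inequalities and positive parts are taken coordinatewise. We write $e_i$ for the unit vectors and $\one\df\sum_ie_i$. The letter $C$ denotes a positive constant that may change from line to line, and that does not depend on the parameters being sent to a limit. Probability measures converge in the weak sense.

\section{Games and Bargaining Problems}\label{S2}

\subsection{Definitions}

A \emph{bargaining problem} is a compact convex set $F\subset\RR^n$ of feasible payoff vectors, together with a reference point in $F$. Our reference point is the mean payoff under uniformly random play. The algorithm commutes with translations of payoffs and aspirations, so we place this point at the origin. A vector $x\in F$ is \emph{efficient} if no point of $F$ is strictly larger in every coordinate.

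\begin{definition}[Bargaining solutions]
The \emph{egalitarian gain} and the \emph{egalitarian set} are
\[
\gamma\df\max_{x\in F}\,\min_i x_i,\qquad \cE\df\{x\in F:x\ge\gamma\one\}.
\]
If $\gamma>0$, the \emph{Nash solution} $p$ is the unique maximizer of $\prod_ix_i$ over $F\cap\RR^n_+$.
\end{definition}

We assume that $\gamma>0$; the other case is trivial, as noted in Section~\ref{S2.2}. Put
\[
D\df F-\RR_+^n,\qquad g(y)\df\inf\{t>0:y\in tD\},\qquad T(y)\df\frac{y}{\max\{1,g(y)\}}.
\]
The gauge $g$ is convex, positively homogeneous, nondecreasing and Lipschitz. We have $D=\{g\le1\}$ and $g(\one)=1/\gamma$, and $x\in F$ is efficient if and only if $g(x)=1$. The map $T$ scales a vector of demands down until the demands can be met. By subadditivity of $g$,
\begin{equation}\label{E-room}
y+\gamma\bigl(1-g(y)\bigr)\one\in D\qquad\text{for all }y\in D.
\end{equation}

\begin{definition}[Non-leveled problem]
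$F$ is \emph{non-leveled} if $0\le y\le x$, $g(y)=1$ and $x\in F$ imply $x=y$.
\end{definition}

This is the usual requirement that, along the frontier, a loss for one player can be turned into a gain for the others. Under it $\cE=\{\gamma\one\}$, which is Kalai's solution.

\subsection{Multistage Games}\label{S2.2}

Let $\sG$ be any finite game, normalized so that $\sum_\alpha u(\alpha)=0$, and let $F$ be the convex hull of $u(\cA)$. The origin lies in the relative interior of $F$. If $\gamma=0$, some nonzero $w\ge0$ satisfies $w\cdot x\le0$ on $F$, and hence $w\cdot x=0$ on $F$. Every feasible vector is then efficient, and there is no joint gain to divide.

\begin{definition}[$k$-stage game]
In the game $\sG^k$, an action of player $i$ is a \emph{strategy} $\sigma_i:\bigcup_{l<k}\cA^l\to\cA_i$. A profile $\sigma$ generates a \emph{path} in $\cA^k$, and its payoff $u(\sigma)\in F$ is the average of $u$ along this path.
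\end{definition}

Every point of $F$ is within $C/k$ of the payoff of some path. If $u_i$ is one-to-one, as it is in generic games, a strategy of player $i$ is simply a function of its own past payoffs. A uniformly random strategy can be generated during play: choose at random at a new history, and repeat the earlier choice at a known one.

For a profile $\sigma$ and a nonempty $J\subset\cI$, let $V_{\sigma,J}$ be the random payoff vector obtained when the players in $J$ draw new strategies, uniformly and independently, and the others keep theirs.

\begin{claim}\label{C-typical}
There is a constant $a>0$ such that, for all large $k$, all but a fraction $\exp(-2^{\sqrt k}/k)$ of the profiles $\sigma$ of $\sG^k$ satisfy
\begin{equation}\label{E-typical}
\Exp\abs{V_{\sigma,J}}\le k^{-1/3}\quad\text{and}\quad
\Prob(V_{\sigma,J}\le-a\one)\ge\abs{\cA}^{-k}\qquad\text{for all }J\ne\varnothing.
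\end{equation}
\end{claim}

\begin{proof}
A small negative multiple of a point of $\cE$ belongs to $F$. Thus $F$ contains a point below $-2b\one$ for some $b>0$. Fix $\beta\in(0,1)$ with $(2\abs{\cA})^\beta<2$, and put $r=\lfloor\beta k\rfloor$, $l=\lceil\sqrt k\rceil$ and $a=\beta b/2$. For large $k$ there is a sequence $\omega\in\cA^r$ with average payoff at most $-b\one$.

Fix $J$, and let $M=\prod_{i\in J}\abs{\cA_i}\ge2$. The histories consistent with $(\sigma_i)_{i\notin J}$ form an $M$-ary tree of depth $k$, and $V_{\sigma,J}$ is the payoff of a uniformly chosen leaf. Index the nodes by the past actions of $J$, and label each node with the actions that the other players take there. Now let $\sigma$ be uniform. Distinct nodes are distinct histories, so the labels are independent and uniform. In particular, the $M^l$ subtrees rooted at depth $l$ are independent. Also, the stage profiles along a uniformly chosen branch are independent and uniform. The sum of the payoffs over any given range of stages therefore has expected norm at most $C\sqrt k$.

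For each subtree, take the norm of the sum of the last $k-l$ payoffs, divide by $k$, and average over the leaves. These $M^l$ variables are independent and bounded, with means at most $C/\sqrt k$. By Hoeffding's inequality, their average exceeds $k^{-1/3}/2$ with probability at most $\exp(-2^lk^{-2/3}/C)$. The first $l$ stages contribute at most $C/\sqrt k$. This handles the first inequality in \eqref{E-typical}.

Call a node of depth $k-r$ \emph{balanced} if the sum of the payoffs in stages $l+1,\dotsc,k-r$ has norm at most $k^{2/3}$. By Markov's inequality, a given subtree has at least $2^{k-r-l-1}$ balanced nodes with probability tending to one. Given the labels at smaller depths, each of these nodes can be continued by $\omega$ with probability at least $\abs{\cA}^{-r}$, independently of the others. Since $2^{k-r-l-1}\abs{\cA}^{-r}\to\infty$, each subtree contains such a path with probability at least $1/2$. So the whole tree contains one, except with probability $2^{-2^l}$. That path has payoff at most $-(\beta b-o(1))\one\le-a\one$, and it is chosen with probability $M^{-k}\ge\abs{\cA}^{-k}$. A union bound over $J$ completes the proof.
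\end{proof}

We call a profile \emph{typical} if it satisfies \eqref{E-typical}.

\subsection{Random Games}\label{S2.3}

Let $F$ now be a convex body with a unique supporting hyperplane at each boundary point. Let $\nu$ be a probability measure with mean zero and with a continuous, strictly positive density on $F$. The origin is interior to $F$, so $\gamma>0$. In the \emph{random game} $\sG_m$, each player has $m$ actions, and the vectors $u(\alpha)$ are drawn independently from $\nu$ before play begins. The players' payoffs may be correlated and asymmetric.

In this setting $g$ is continuously differentiable on $\{g>0\}$. Indeed, let $g(y)>0$ and choose $v\in F$ with $v\ge y/g(y)$. Any subgradient $w$ of $g$ at $y$ satisfies $w\ge0$, $w\cdot y=g(y)$, and $w\cdot x\le1$ on $F$. Hence $w\cdot v=1$, and $w$ defines the supporting hyperplane of $F$ at $v$. The subgradient is thus unique, and a differentiable convex function is $C^1$.

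A \emph{line} is a set of $m$ profiles that differ only in the action of one given player. The following property is all that we use about random games.

\begin{claim}\label{C-lines}
Almost surely, the empirical distribution of the payoff vectors on a line of $\sG_m$ converges to $\nu$ as $m\to\infty$, uniformly over all lines.
\end{claim}

\begin{proof}
Partition $F$ into finitely many cells of small diameter, and fix $\delta>0$. On a given line, the frequency of a given cell differs from its $\nu$-measure by more than $\delta$ with probability at most $2e^{-2\delta^2m}$. There are $nm^{n-1}$ lines, so the Borel--Cantelli lemma applies.
\end{proof}

\section{Aspiration Learning}\label{S3}

The algorithm of \cite{CAS} is given in Table~\ref{Tb}. Its parameters are $\epsilon,\lambda,h\in(0,1)$ and $c,\zeta>0$. Aspirations are confined to a fixed box $\Lambda=\prod_i[\underline\rho_i,\overline\rho_i]$, which we assume contains $F+[-\zeta,\zeta]^n$ in its interior. In the game $\sG^k$, one round consists of $k$ stages of $\sG$.

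\begin{table}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
In round $t$, player $i$ holds an action $\alpha_i(t)$ and an aspiration level $\rho_i(t)$. Its \emph{deficit} is $d_i(t)\df\bigl(\rho_i(t)-u_i(\alpha(t))\bigr)^+$, and it is \emph{satisfied} if $d_i(t)=0$.
\begin{enumerate}
\item It keeps its action with probability $\max\{h,1-c\,d_i(t)\}$. Otherwise it \emph{switches} to one of its other actions, chosen uniformly.
\item With probability $\lambda$ it \emph{trembles} and draws $r_i(t)$ uniformly from $[-\zeta,\zeta]$. Otherwise $r_i(t)=0$.
\item Its new aspiration level $\rho_i(t+1)$ is the point of $[\underline\rho_i,\overline\rho_i]$ nearest to
\[
(1-\epsilon)\rho_i(t)+\epsilon\,u_i(\alpha(t))+r_i(t).
\]
\end{enumerate}
All random draws are independent.
\end{minipage}}
\caption{Aspiration learning.}\label{Tb}
\end{table}

Let $P_\lambda$ be the transition function of the state $(\alpha,\rho)$, and let $P$ be the transition function without trembles. Under $P$, once all players are satisfied they remain so, the profile stays fixed, and $\rho$ converges to its payoff.

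Write $P_\lambda=(1-\varphi)P+\varphi Q_\lambda$, where $\varphi\df1-(1-\lambda)^n$ and $Q_\lambda$ describes a round in which at least one player trembles. Iterating $\mu=(1-\varphi)\mu P+\varphi\mu Q_\lambda$ shows, as in \cite{CAS}, that every invariant probability measure $\mu$ of $P_\lambda$ satisfies
\begin{equation}\label{E-cycle}
\mu=\sum_{t\ge1}\varphi(1-\varphi)^{t-1}\mu Q_\lambda P^{t-1}.
\end{equation}

For random games we also use the reduction in \cite[Section~3]{CAS}. Start from $(\alpha,u(\alpha))$, let one uniformly chosen player tremble, and then run $P$. The profile is eventually constant; let $\hat P_{\alpha\alpha'}$ be the probability that its final value is $\alpha'$. The reduction states that $\hat P$ has a unique invariant distribution $\pi$, and that the invariant measures of $P_\lambda$ converge to $\sum_\alpha\pi_\alpha\delta_{(\alpha,u(\alpha))}$ as $\lambda\to0$.

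\begin{remark}\label{R-time}
The chain is Feller and its state space is compact. Apply the martingale law of large numbers to a countable dense set of continuous functions. It follows that, almost surely, every limit point of the empirical distributions of the state is invariant. Hence, if all invariant measures give a closed set mass at most $\delta$, then from any initial state the upper frequency of visits to that set is almost surely at most $\delta$.
\end{remark}

Let $B_c$ be the set of states in which some player has a deficit in $(0,1/c)$. Outside $B_c$, every dissatisfied player switches with probability exactly $1-h$.

\begin{proposition}\label{P-deficit}
Fix a finite game and all parameters other than $c$. As $c\to\infty$, $\mu(B_c)\to0$ uniformly over the invariant measures $\mu$ of $P_\lambda$.
\end{proposition}

\begin{proof}
Fix a player $i$ and an integer $L$, and run the chain from $\mu$ for $L$ rounds. Except with probability $(1-\lambda)^L$, player $i$ has a last tremble, in some round $t<L$. Then $\rho_i(L)-(1-\epsilon)^{L-t-1}\rho_i(t+1)$ belongs to a finite set that does not depend on $c$. So a deficit in $(0,1/c)$ at time $L$ forces $\rho_i(t+1)$ into a set of the form $J_c=\bigcup_v(v,v+C/c)$. Here $v$ ranges over a finite set, and neither this set nor $C$ depends on $c$.

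For large $c$, the set $J_c$ contains neither $\underline\rho_i$ nor $\overline\rho_i$. Given the past and a tremble in round $t$, the variable $\rho_i(t+1)$ has density at most $1/(2\zeta)$ between these endpoints. The probability of a deficit in $(0,1/c)$ is therefore at most $(1-\lambda)^L+L\operatorname{Leb}(J_c)/(2\zeta)$. Let $c\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Efficiency in Arbitrary Games}\label{S4}

Fix a finite game $\sG$ and the parameters $h$ and $\zeta$. We run the algorithm in $\sG^k$ with $\epsilon=\epsilon_k$ and $\lambda=\lambda_k$, where
\begin{equation}\label{E-par}
\epsilon_k\abs{\cA}^{2k}\to0,\qquad \lambda_k/\epsilon_k\to0,\qquad \log(1/\lambda_k)\le k^{O(1)}.
\end{equation}
For instance, $\epsilon_k=e^{-k^2}$ and $\lambda_k=\epsilon_k^2$ serve for all games. By Proposition~\ref{P-deficit}, we can choose $c_k\ge1/\zeta$ so that $\mu(B_c)\le\lambda_k^2$ for all $c\ge c_k$ and all invariant $\mu$.

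Let $\mu_k$ be any invariant measure, for any $c\ge c_k$. We denote by $\cM_\zeta$ the set of limit points, as $k\to\infty$, of the law of $u(\sigma)$ under such measures.

A switching player excludes its current strategy from the draw. Each player has at least $2^{2^k}$ strategies when $k\ge2$, so the exclusion changes the law of the new profile by at most $n2^{-2^k}$ in total variation. We absorb this into factors of $2$ below.

\subsection{Two Technical Lemmas}

The first lemma shows that the algorithm almost never uses the exceptional profiles of Claim~\ref{C-typical}.

\begin{lemma}\label{L-typical}
Under $\mu_k$, the profile fails to be typical with probability $o(\lambda_k)$.
\end{lemma}

\begin{proof}
For large $k$, a tremble of size at least $\zeta/2$ either raises $\rho_i$ by at least $\zeta/4$ or brings it to $\overline\rho_i$. So there is an integer $K$, independent of $k$, such that $K$ consecutive trembles of this kind lead to $\rho_i=\overline\rho_i$. The deficit is then at least $\zeta\ge1/c$. Thus, from any state, player $i$ switches within $K+1$ rounds with probability at least $q=(1-h)(\lambda/4)^K$.

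Run the chain from $\mu_k$ for $N=(K+1)\lceil1/(q\lambda)\rceil$ rounds. Except with probability $ne^{-1/\lambda}$, every player switches at least once. Generate the switches as follows. In each round, each player receives an independent uniform proposal. A switching player adopts it, unless it equals the current strategy, in which case the player draws again. Such a coincidence occurs with probability at most $nN2^{-2^k}$. Outside these two exceptional events, the final profile is one of $N^n$ combinations of proposals, and each combination is uniformly distributed. By Claim~\ref{C-typical}, the probability in question is at most
\[
ne^{-1/\lambda}+nN2^{-2^k}+N^n\exp(-2^{\sqrt k}/k).
\]
This is $o(\lambda)$, because $\log N$ and $\log(1/\lambda)$ are bounded by polynomials in $k$.
\end{proof}

The second lemma describes what follows a tremble. All aspirations shrink in the same proportion, and the process stops as soon as they can be met.

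\begin{lemma}\label{L-concede}
Every $\hat\mu\in\cM_\zeta$ is the common law of two random vectors $X$ and $X'$ such that, almost surely,
\begin{equation}\label{E-concede}
X\ge0\qquad\text{and}\qquad X'\ge T(X+Re_I),
\end{equation}
where $(I,R)$ is uniform on $\cI\times(0,\zeta]$ and independent of $X$.
\end{lemma}

\begin{proof}
In this proof, ``with high probability'' and $o(1)$ refer to convergence in probability as $k\to\infty$. Start from $\mu_k$ at time $0$, apply $Q_\lambda$ once, and then apply $P$ forever. Write $u(t)$ for the payoff vector at time $t$, and put $y=\rho(1)$. Let $G$ be an independent time with $\Prob(G=t)=\varphi(1-\varphi)^{t-1}$ for $t\ge1$. By \eqref{E-cycle}, the state at time $G$ has law $\mu_k$. By \eqref{E-par}, $\epsilon G\to\infty$ in probability.

Let $B$ be the union of $B_c$ and the set of states whose profile is not typical. By \eqref{E-cycle}, the expected number of visits to $B$ at times $1,\dotsc,G$ is $\mu_k(B)/\varphi$. This tends to zero by Lemma~\ref{L-typical} and the choice of $c_k$. Hence, for each fixed $L$, with high probability $B$ is not visited at any time in $[1,L/\epsilon]$. Let $\tau$ be the first time $t\ge1$ at which all players are satisfied. Let $\tau'$ be the minimum of $\tau$ and the first time $t\ge1$ in $B$.

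\emph{Step 1: aspirations shrink proportionally.} At a time $1\le t<\tau'$, the profile is typical, and the probability that nobody switches is at most $h$. By \eqref{E-typical}, the numbers $f_t=\Exp[\abs{u(t)}\ind{t\le\tau'}]$ satisfy $f_{t+1}\le hf_t+2k^{-1/3}$. So $\epsilon\sum_{t\le L/\epsilon}f_t\to0$, and the aspiration update gives
\begin{equation}\label{E-radial}
\rho(t)=(1-\epsilon)^{t-1}y+o(1)\qquad\text{uniformly for }1\le t\le\min\{\tau',L/\epsilon\}.
\end{equation}

\emph{Step 2: feasible aspirations are soon met.} Define
\[
\theta(y)\df1\big/\max\bigl\{1,\ g(y),\ \max_j(-y_j/a)\bigr\}.
\]
This function is continuous and positive on $\Lambda$. Fix $\delta\in(0,1/2)$, and let $t_\delta$ be the first $t$ with $(1-\epsilon)^{t-1}\le(1-2\delta)\theta(y)$. Then $t_\delta+\delta/\epsilon\le L/\epsilon$ for a constant $L$. By \eqref{E-radial}, with high probability
\begin{equation}\label{E-inside}
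g(\rho(t))\le1-\delta\qquad\text{and}\qquad\rho(t)\ge-(1-\delta)a\one
\end{equation}
for all $t_\delta\le t\le\min\{\tau',t_\delta+\delta/\epsilon\}$.

Suppose that $t<\tau'$ and that \eqref{E-inside} holds. By \eqref{E-typical}, with probability at least $(1-h)\abs{\cA}^{-k}/2$ someone switches and $u(t+1)\le-a\one$. For large $k$, all players are then dissatisfied. Unless the state is in $B$, they all switch with probability $(1-h)^n$, and any given path then results with probability at least $\abs{\cA}^{-k}/2$. By \eqref{E-room}, some path has payoff at least $\rho(t)+(\gamma\delta-C/k)\one\ge\rho(t+2)$. Therefore $\tau'\le t+2$ with conditional probability at least $q_k=(1-h)^{n+1}\abs{\cA}^{-2k}/4$.

Since $q_k/\epsilon\to\infty$, with high probability $\tau'\le t_\delta+\delta/\epsilon$ and $\tau=\tau'$. As $\delta$ is arbitrary, the variable $\Theta=(1-\epsilon)^{\tau-1}$ satisfies
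\begin{equation}\label{E-stop}
\theta(y)-o(1)\le\Theta\le1,\qquad u(\tau)\ge\rho(\tau)=\Theta y+o(1).
\end{equation}

\emph{Step 3: passage to the limit.} We have $\epsilon(G-\tau)\to\infty$ in probability. So with high probability $u(G)=u(\tau)$, all players are satisfied at time $G$, and $\rho(G)=u(G)+o(1)$. The last two properties hold at time $0$ as well, since the law of the state is the same.

Under $Q_\lambda$, with high probability exactly one player $I$ trembles, by an amount $R$. The pair $(I,R)$ is uniform on $\cI\times[-\zeta,\zeta]$ and independent of the initial state. Thus $y=u(0)+Re_I+o(1)$. If $R<0$, then with high probability $\tau=1$ and $u(G)=u(0)$.

Take a subsequence along which $(u(0),u(G),I,R,\Theta)$ converges in law to $(X,X',I,R,\Theta)$, where $X$ and $X'$ have law $\hat\mu$. We have $X'=X$ on $\{R<0\}$. Hence both vectors still have law $\hat\mu$ after conditioning on $R>0$, which we now do. By \eqref{E-stop},
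\[
X'\ge\Theta(X+Re_I),\qquad\theta(X+Re_I)\le\Theta\le1.
\]
The negative parts therefore satisfy $(X_j')^-\le X_j^-$, with strict inequality if $X_j<0$ and $I=j$. Their expectations are equal, so $X\ge0$. Finally, $\theta(y)y=T(y)$ for $y\ge0$, and \eqref{E-concede} follows.
\end{proof}

\subsection{Main Result}

\begin{theorem}\label{T-eff}
For every finite game, each $\hat\mu\in\cM_\zeta$ is supported on the efficient vectors $x\ge0$ of $F$. Consequently, for every $\delta>0$, all large $k$, all $c\ge c_k$ and every initial state, the following holds almost surely: the rounds whose payoff is at distance at least $\delta$ from the efficient set have upper frequency at most $\delta$.
\end{theorem}

\begin{proof}
Take $X$ and $X'$ from Lemma~\ref{L-concede}, and put $y=X+Re_I$. Since $g$ is nondecreasing and $g(X)\le1$,
\[
g(X')\ge g(T(y))=\min\{1,g(y)\}\ge g(X).
\]
The two ends have the same law, so equality holds almost surely. On the event $\{g(X)<1\}=\{g(X')<1\}$ we thus have $g(y)<1$. On that event $X'\ge y$, and so $\abs{X'}\ge\abs{X}+R$. But $\Exp[\abs{X'}\ind{g(X')<1}]=\Exp[\abs{X}\ind{g(X)<1}]$, so the event has probability zero. The second assertion follows from the first by compactness and Remark~\ref{R-time}.
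\end{proof}

\begin{remark}
For generic payoffs, an efficient vector $x$ is also Pareto optimal in the strong sense. Suppose that $x\le x'\in F$, and let $J\ne\varnothing$ be the support of $x'-x$. A nonzero $w\ge0$ exposes a face of $F$ containing $x$ and $x'$, and $w$ vanishes on $J$. The direction space of this face meets $\RR^J$ nontrivially, and its orthogonal complement meets $\RR^{\cI\setminus J}$ nontrivially. In general position, its dimension would have to be both greater and less than $n-\abs{J}$.
\end{remark}

\section{Fairness in Arbitrary and Random Games}\label{S5}

We now locate the outcome on the frontier. Trembles raise the aspirations of all players at the same average rate, whereas concessions lower each aspiration in proportion to its size. This favors equal gains. The balance is disturbed only when an agreement gives some player more than it asked for. That surplus is responsible both for the example in Remark~\ref{R-example} and for the appearance of the Nash solution.

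\subsection{A Property of Proportional Concessions}

For $b\in\RR$, put $\chi_b(x)\df-\frac12((b-x)^+)^2$. This function is nondecreasing, and
\begin{equation}\label{E-chi}
\chi_b(x+z)-\chi_b(x)\ge(b-x)^+z-z^2/2.
\end{equation}

\begin{lemma}\label{L-floor}
Let $\zeta\to0$ along a sequence. For each term, let $X,X'\in F$ have the same law, and let $(I,R)$ be uniform on $\cI\times(0,\zeta]$ and independent of $X$. Suppose that
\[
\Exp\bigl|\bigl(T(X+Re_I)-X'\bigr)^+\bigr|=o(\zeta).
\]
Suppose also that, for some $b>0$,
\begin{equation}\label{E-cost}
\sum_i\bigl(g(x+re_i)-1\bigr)^+\le r/b+o(r)\qquad\text{as }r\downarrow0,\text{ uniformly in }x\in F.
\end{equation}
Then $(b-X_j)^+\to0$ in probability, for every $j$.
\end{lemma}

\begin{proof}
Put $y=X+Re_I$. We have $T(y)=(1-\kappa)y$ with $0\le\kappa\le(g(y)-1)^+\le C\zeta$. Hence
\[
T(y)_j-X_j=R\ind{I=j}-\kappa X_j+O(\zeta^2).
\]
Given $X$, the first term has mean $\zeta/(2n)$, and by \eqref{E-cost} the mean of $\kappa$ is at most $\zeta/(2nb)+o(\zeta)$. Since $\chi_b$ is nondecreasing and locally Lipschitz, \eqref{E-chi} gives
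\[
0=\Exp\chi_b(X_j')-\Exp\chi_b(X_j)\ge\frac{\zeta}{2n}\,\Exp\Bigl[(b-X_j)^+\Bigl(1-\frac{X_j^+}{b}\Bigr)\Bigr]-o(\zeta).
\]
The integrand is nonnegative, and it is bounded away from zero on $\{X_j\le b-\delta\}$ for each $\delta>0$.
\end{proof}

\subsection{Fairness in Arbitrary Games}

\begin{theorem}\label{T-egal}
Let $\sG$ be a finite game, let $\hat\mu_\zeta\in\cM_\zeta$, and let $\hat\mu_0$ be a limit point of $\hat\mu_\zeta$ as $\zeta\to0$.
\begin{enumerate}
\item[\upshape(a)] $\hat\mu_0$ is supported on the efficient vectors $x\ge(\gamma/n)\one$.
\item[\upshape(b)] If $n=2$, or if $F$ is non-leveled, then $\hat\mu_0$ is supported on the egalitarian set $\cE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ and $X'$ from Lemma~\ref{L-concede}. For $x\in F$ we have $g(x+re_i)-1\le rg(e_i)\le r/\gamma$. So \eqref{E-cost} holds with $b=\gamma/n$, and (a) follows from Lemma~\ref{L-floor} and Theorem~\ref{T-eff}.

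For (b), put $Y=T(X+Re_I)$. The vectors $X$, $Y$ and $X'$ all lie on the surface $\Gamma=\{y\ge0:g(y)=1\}$, on which $\gamma\le\abs{y}\le C$. Let $S$, $\tilde S$ and $S'$ be the values of the share $y_1/\abs{y}$ at these three vectors. Scaling does not change shares, so
\[
\tilde S=S+\beta\,(\ind{I=1}-S),\qquad\beta=\frac{R}{\abs{X}+R}.
\]
Suppose that, for some $b\le1/n$,
\begin{equation}\label{E-share}
\min\{S',b\}\ge\min\{\tilde S,b\}\qquad\text{almost surely.}
\end{equation}
Since $I$ is independent of $(X,R)$, \eqref{E-chi} then gives
\[
0=\Exp\chi_b(S')-\Exp\chi_b(S)\ge\Exp\bigl[\beta\,(b-S)^+(1/n-S)\bigr]-C\zeta^2
\ge\frac{\zeta}{C}\,\Exp\bigl[((b-S)^+)^2\bigr]-C\zeta^2.
\]
Hence $(b-S)^+\to0$ in probability.

If $F$ is non-leveled, then $X'=Y$, and \eqref{E-share} holds with $b=1/n$. The same argument applies to each player. All shares therefore tend to $1/n$, and so $X\to\gamma\one$.

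Now let $n=2$. The point of $\Gamma$ with share $z$ has first coordinate $z/g(z,1-z)$. This is continuous and nondecreasing in $z$, and equals $\gamma$ at $z=1/2$. Let $b\le1/2$ be the least $z$ at which it equals $\gamma$. If $Y_1\ge\gamma$, then $X_1'\ge\gamma$, and so $S'\ge b$. If $Y_1<\gamma$, then $X_2'=Y_2$. Otherwise, for small $\delta>0$, the point $(1-\delta)X'+\delta\gamma\one$ of $D$ would exceed $Y$ in both coordinates, contradicting $g(Y)=1$. In this case, then, $S'\ge\tilde S$. Thus \eqref{E-share} holds, and $(\gamma-X_1)^+\to0$ in probability. The same argument applies to player $2$.
\end{proof}

Since $\cE$ is convex, part (b) and Remark~\ref{R-time} also place the long-run average payoff near $\cE$. For example, consider a Battle of the Sexes whose two agreements pay $(3,1)$ and $(1,2)$, and whose disagreements pay $(0,0)$. Random play yields $(1,3/4)$. In the limit, the players use the two agreements in the proportion $5:7$, and each gains $5/6$.

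\begin{remark}\label{R-example}
Part (b) needs a hypothesis when $n\ge3$. Let each of the payoff vectors $(1,1,0)$, $(0,0,1)$ and $(-1,-1,-1)$ occur at one third of the profiles. Then $g(y)=\max\{y_1,y_2\}+y_3$ for $y\ge0$, and $\gamma=1/2$. Efficient vectors have the form $(q,q,1-q)$, and \eqref{E-concede} forces $q'=(q+R\ind{I\ne3})/(1+R)$. Taking expectations gives $\Exp q=2/3$. Players $1$ and $2$ profit from each other's trembles.
\end{remark}

This effect disappears if the trembles come from a shared source. We say that trembles are \emph{common} if step~2 of Table~\ref{Tb} is performed once for all players, so that $r_1(t)=\dotsb=r_n(t)$.

\begin{theorem}\label{T-common}
With common trembles, for every finite game and every $\zeta$, each $\hat\mu\in\cM_\zeta$ is supported on $\cE$.
\end{theorem}

\begin{proof}
The proofs of Proposition~\ref{P-deficit} and Lemma~\ref{L-typical} consider the trembles of one player at a time, so they remain valid. Identity \eqref{E-cycle} holds with $\varphi=\lambda$. The proof of Lemma~\ref{L-concede} then applies with $e_I$ replaced by $\one$. It gives $X\ge0$ and $X'\ge T(X+R\one)$. Since $g(X+R\one)\le1+R/\gamma$,
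\[
X_j'\ge\frac{X_j+R}{1+R/\gamma},\qquad\text{and hence}\qquad(\gamma-X_j')^+\le\frac{(\gamma-X_j)^+}{1+R/\gamma}.
\]
As $X$ and $X'$ have the same law, $X_j\ge\gamma$ almost surely.
\end{proof}

\subsection{Fairness in Random Games}

We return to independent trembles and consider the games $\sG_m$ of Section~\ref{S2.3}, played one stage per round. Fix a realization for which Claim~\ref{C-lines} holds. For given $\epsilon$ and $\zeta$, let $\cN_{\epsilon,\zeta}$ be the set of limit points of the law of $u(\alpha)$ under $\pi$ as $m\to\infty$, $h\to0$ and $c\to\infty$. These three limits may be taken at any relative rates. Put
\[
s\df\epsilon^{1/(n+1)}.
\]

\begin{theorem}\label{T-random}
Let $\epsilon\to0$ and $\zeta\to0$, and let $\hat\mu_{\epsilon,\zeta}\in\cN_{\epsilon,\zeta}$.
\begin{enumerate}
\item[\upshape(a)] If $\zeta/s\to\infty$, every limit point of $\hat\mu_{\epsilon,\zeta}$ is supported on the egalitarian set $\cE$.
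\item[\upshape(b)] If $\zeta/s\to0$, then $\hat\mu_{\epsilon,\zeta}$ converges to the Dirac measure at the Nash solution $p$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first replaces the game by the following \emph{search}. Let $X$ be a random point of $F$, let $(I,R)$ be uniform on $\cI\times(0,(1-\epsilon)\zeta]$, and let $U_0,U_1,\dotsc$ have law $\nu$, all independently. Define
\begin{gather*}
y_0=X+Re_I,\qquad y_{t+1}=(1-\epsilon)y_t+\epsilon U_t,\\
\tau=\min\{t\ge0:U_t\ge y_t\},\qquad Y=y_\tau,\qquad X'=U_\tau.
\end{gather*}
The time $\tau$ is almost surely finite. Indeed, for small $\delta>0$ both $\{x\le-\delta\one\}$ and $\{x\ge0\}$ have positive $\nu$-measure. A long enough run of draws from the first set, followed by one from the second, stops the search from any point of $\Lambda$.

\begin{lemma}\label{L-search}
If $X$ has law $\hat\mu\in\cN_{\epsilon,\zeta}$, then so does $X'$.
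\end{lemma}

\begin{proof}
Take profiles $\alpha^m$ of $\sG_m$ with $u(\alpha^m)\to x$, and consider one transition of $\hat P$ from $\alpha^m$. A negative tremble leaves the profile unchanged. After a tremble $r>0$ of player $i$, that player has deficit $r$ and switches with probability tending to one. The aspiration vector at the new profile tends to $x+(1-\epsilon)re_i$.

Whenever a nonempty set of players switches, the law of the new profile is a mixture of uniform laws on lines with one point removed. By Claim~\ref{C-lines}, the conditional law of the new payoff tends to $\nu$, uniformly in the past. Since $\nu$ has a density, almost surely no coordinate of $U_t-y_t$ vanishes. So at each step of the search, either all players are strictly satisfied, or some player has a positive deficit. In the game, the first case ends the transition, and in the second someone switches with probability tending to one.

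By induction on $t$, the aspirations and payoffs, stopped when all players are satisfied, converge in law over any finite horizon to those of the search started at $x$. Since $\tau<\infty$, the final payoff converges in law too. For continuous $f$ we therefore have
\[
\sum_{\alpha'}\hat P_{\alpha^m\alpha'}f(u(\alpha'))\to\tfrac12f(x)+\tfrac12\Exp[f(X')\mid X=x]
\qquad\text{whenever }u(\alpha^m)\to x.
\]
By Skorokhod's representation and bounded convergence, the identity $\pi=\pi\hat P$ becomes $\Exp f(X)=\frac12\Exp f(X)+\frac12\Exp f(X')$ in the limit.
\end{proof}

From now on $X$ has law $\hat\mu_{\epsilon,\zeta}$. For $y\in D$, define the set of acceptable payoffs and its size by
\[
K(y)\df\{x\in F:x\ge y\},\qquad\ell(y)\df\max_{x\in K(y)}\abs{x-y}.
\]
When $\nu(K(y))>0$, let $\nu_y$ be $\nu$ conditioned on $K(y)$. Given $Y$, the vector $X'$ has law $\nu_Y$. We shall use the bounds
\begin{equation}\label{E-cap}
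\frac{(1-g(y))^n}{C}\le\nu(K(y))\le C\ell(y)^n,\qquad\ell(y)\ge\gamma(1-g(y)).
\end{equation}
For the first, choose $v\in F$ with $y\le g(y)v$, and a cube $[0,\delta]^n\subset F$. Then $K(y)$ contains $g(y)v+(1-g(y))[0,\delta]^n$. The second is clear, and the third follows from \eqref{E-room}.

For $v\in K(y)$, the set $(v+K(y))/2$ lies in $K(y)$ and has a fraction $2^{-n}$ of its volume. Hence
\begin{equation}\label{E-half}
\nu_y\{x:x-y\ge(v-y)/2\}\ge\frac1C,\qquad\text{and so}\qquad\int\abs{x-y}\,\nu_y(dx)\ge\frac{\ell(y)}{C}.
\end{equation}

The next lemma shows that the search ends at a depth of order at most $s$ below the frontier.

\begin{lemma}\label{L-depth}
Put $\Theta=(1-\epsilon)^\tau$. For small $\epsilon$ and $\zeta$,
\[
\text{\upshape(i)}\ \ \Exp\abs{Y-\Theta y_0}^2\le Cs^{5/2},\qquad
\text{\upshape(ii)}\ \ \Exp\abs{Y-T(y_0)}^2\le Cs^2,\qquad
\text{\upshape(iii)}\ \ \Exp(1-g(Y))^2\le Cs^2.
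\]
\end{lemma}

\begin{proof}
The vector $\xi_t=y_t-(1-\epsilon)^ty_0$ is a weighted sum of the centered vectors $U_0,\dotsc,U_{t-1}$. The squares of the weights add up to at most $\epsilon\le s^3$. Let $\Omega$ be the event that $\abs{\xi_t}\le s^{5/4}$ for all $t\le1/\epsilon$. By Hoeffding's inequality and a union bound, $\Prob(\Omega^c)=O(s^3)$.

Condition on $y_0$. Put $\theta=1/\max\{1,g(y_0)\}\ge1-C\zeta$ and $t_0=\lceil(s-\log\theta)/\epsilon\rceil\le1/(2\epsilon)$. If $t\ge t_0$ and $\abs{\xi_t}\le s^{5/4}$, then
\[
g(y_t)\le e^{-s}+Cs^{5/4}\le1-s/2.
\]
By \eqref{E-cap}, a search that reaches such a step stops there with probability at least $s^n/C=\epsilon/(Cs)$. Therefore
\begin{equation}\label{E-tail}
\Prob(\Omega,\ \tau\ge t_0+j\mid y_0)\le e^{-j\epsilon/(Cs)}\qquad\text{for }0\le j\le1/\epsilon-t_0.
\end{equation}
In particular, $\Omega$ holds and $\tau\le1/\epsilon$, except with probability $O(s^3)$. All vectors involved are bounded, so (i) follows.

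Next, $\Theta\ge(1-\epsilon)^{t_0}-\epsilon(\tau-t_0)^+\ge\theta-Cs-\epsilon(\tau-t_0)^+$. By \eqref{E-tail}, $\Exp((\theta-\Theta)^+)^2\le Cs^2$. On the other hand, $g(Y)\le1$ and $\Theta\le1$ give $\Theta\le\theta+C\abs{\xi_\tau}$. Since $T(y_0)=\theta y_0$, these two bounds and (i) give (ii).

For (iii), define the depth $z(y)=\max\{t:y+t\one\in D\}$. It is nonincreasing and $1$-Lipschitz, and by \eqref{E-room} it is at least $\gamma(1-g(y))$ on $D$. Either $T(y_0)=y_0\ge X$ or $z(T(y_0))=0$. In both cases $z(T(y_0))\le z(X)$, so (ii) gives
\[
\|z(Y)\|_{L^2}\le\|z(X)\|_{L^2}+Cs.
\]
Always $0\le z(X')\le z(Y)$. Apply \eqref{E-half} to a point $v\in F$ with $v\ge Y+z(Y)\one$. It shows that $z(X')\le z(Y)/2$ with conditional probability at least $1/C$. Hence
\[
\|z(X)\|_{L^2}=\|z(X')\|_{L^2}\le(1-1/C)\,\|z(Y)\|_{L^2}.
\]
The last two displays give $\|z(Y)\|_{L^2}\le Cs$.
\end{proof}

For part (b) of the theorem we need a function that is unchanged by proportional concessions and that increases, on average, at each agreement. We use a regularized logarithm of the Nash product of $y/g(y)$. Fix $0<\eta<\gamma/n^2$. Let $\psi$ be the $C^1$ function that equals $\log$ on $[\eta,\infty)$ and is affine on $(-\infty,\eta]$. Put
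\[
\Psi(y)\df\sum_j\psi\Bigl(\frac{y_j}{\max\{g(y),1/2\}}\Bigr),\qquad
H(y)\df\int\Psi\,d\nu_y-\Psi(y).
\]
The function $\Psi$ is Lipschitz on $\Lambda$. On $\{g>1/2\}$ it is $C^1$ and constant along rays.

\begin{lemma}\label{L-drift}
Let $y^k\in\Lambda$ satisfy $\nu(K(y^k))>0$, $y^k\to y$ and $g(y)=1$. Then
\[
\liminf_{k\to\infty}\frac{H(y^k)}{\ell(y^k)}\ge0,
\]
and the inequality is strict unless $y=p$.
\end{lemma}

\begin{proof}
Put $z_k=1-g(y^k)$. This is positive, because $K(y^k)$ has interior points, and it tends to zero. Pass to a subsequence that realizes the lower limit, and along which $\ell(y^k)/z_k$ either tends to infinity or is bounded.

Suppose first that $\ell(y^k)/z_k\to\infty$. For $x\in K(y^k)$, both $g(x)$ and $g(y^k)$ lie in $[1-z_k,1]$. Also, $\psi'$ is bounded above and away from zero on bounded sets. So $\Psi(x)-\Psi(y^k)\ge\abs{x-y^k}/C-Cz_k$. By \eqref{E-half}, the lower limit is positive.

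Suppose now that $\ell(y^k)\le Mz_k$ for a constant $M$. Then $y\in F$. Let $g_F$ be the gauge of $F$, which is $C^1$ away from the origin. Since $g\le g_F$ and $g(y)=g_F(y)=1$, the two gauges have the same gradient $w$ at $y$. It satisfies $w\ge0$, $w\cdot y=1$ and $w\cdot\one\le1/\gamma$. Uniformly for bounded $\Delta$,
\[
g_F(y^k+z_k\Delta)=g_F(y^k)+z_k\bigl(w\cdot\Delta+o(1)\bigr).
\]
So, within any bounded region, the rescaled set $K_k=(K(y^k)-y^k)/z_k$ is given by
\[
\Delta\ge0,\qquad w\cdot\Delta\le b_k+o(1),\qquad\text{where }b_k=\frac{1-g_F(y^k)}{z_k}\le1.
\]
The set $K_k$ lies in $\{\abs\Delta\le M\}$, and by \eqref{E-room} it contains a point $\Delta\ge\gamma\one$. Along a further subsequence, therefore, $b_k\to b>0$. Every $w_j$ is positive, since otherwise $(M+1)e_j\in K_k$ for large $k$.

Thus the indicator of $K_k$ converges almost everywhere to that of the simplex $\{\Delta\ge0:w\cdot\Delta\le b\}$. The density of $\nu$ is continuous and positive, so the rescaled measure $\nu_{y^k}$ converges to the uniform law on this simplex. The barycenter of the simplex has coordinates $b/((n+1)w_j)$. Since $\partial_j\Psi(y)=\psi'(y_j)-w_j\sum_i\psi'(y_i)y_i$, we obtain
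\[
\frac{H(y^k)}{z_k}\to\frac{b}{n+1}\Bigl[\sum_j\frac{\psi'(y_j)}{w_j}-n\sum_j\psi'(y_j)y_j\Bigr].
\]

Note that $t\psi'(t)\le1$ for all $t$. If some $y_j<\eta$, the bracket is at least $\gamma/\eta-n^2>0$. Otherwise it equals $\sum_j(w_jy_j)^{-1}-n^2$. Since $\sum_jw_jy_j=1$, this is nonnegative, and it vanishes only if $w_jy_j=1/n$ for all $j$. In that case every $x\in F\cap\RR^n_+$ satisfies
\[
\prod_j\frac{x_j}{y_j}\le\Bigl(\frac1n\sum_j\frac{x_j}{y_j}\Bigr)^n=(w\cdot x)^n\le1,
\]
so $y=p$. The lemma follows, because $\gamma z_k\le\ell(y^k)\le Mz_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-random}]
(a) Since $X'\ge Y$, Lemma~\ref{L-depth}(ii) gives $\Exp\abs{(T(y_0)-X')^+}\le Cs=o(\zeta)$. We check \eqref{E-cost} with $b=\gamma$. If $g(x)<1/2$, its left side vanishes for small $r$. On the rest of $F$ the gauge is $C^1$, so the left side is at most
\[
\sum_i\bigl(g(x+re_i)-g(x)\bigr)=r\,\nabla g(x)\cdot\one+o(r)\le r/\gamma+o(r),
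\]
uniformly in $x$. Lemma~\ref{L-floor}, with $(1-\epsilon)\zeta$ in place of $\zeta$, now gives the assertion.

(b) By Lemma~\ref{L-depth}(i) and $\zeta=o(s)$, the vector $Y-\Theta X$ has $L^2$ norm $o(s)$. We have $\Psi(\Theta X)=\Psi(X)$ unless $g(\Theta X)<1/2$. That event has probability $O(s^2)$, by Lemma~\ref{L-depth}(iii) and Chebyshev's inequality. Since $X$ and $X'$ have the same law,
\begin{equation}\label{E-nodrift}
\Exp H(Y)=\Exp\Psi(X')-\Exp\Psi(Y)=\Exp\Psi(X)-\Exp\Psi(Y)=o(s).
\end{equation}
Lemma~\ref{L-depth}(ii) gives $\Exp\abs{X-Y}\le Cs$. So, by \eqref{E-half} and $X'\ge Y$,
\begin{equation}\label{E-size}
\Exp\ell(Y)\le C\sum_j\Exp(X_j'-Y_j)=C\sum_j\Exp(X_j-Y_j)\le Cs.
\end{equation}

Fix $\delta>0$, and let $A$ be the event $\{\abs{Y-p}\ge\delta\}$. By Lemma~\ref{L-drift} and compactness, there is $\kappa>0$ with the following property. For every $\delta'>0$ there is $z_0>0$ such that
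\[
H(Y)\ge(\kappa1_A-\delta')\,\ell(Y)\qquad\text{whenever }g(Y)\ge1-z_0.
\]
The function $H$ is bounded, and $\Prob(g(Y)<1-z_0)=O(s^2)$. Take expectations, use \eqref{E-nodrift} and \eqref{E-size}, and let $\delta'\to0$. This gives
\begin{equation}\label{E-away}
\Exp[\ell(Y)1_A]=o(s).
\end{equation}

It remains to show that $\ell(Y)$ is seldom much smaller than $s$. Let $0<\beta<\gamma/2$. If $\tau\ge s/\epsilon$, then
\[
g(Y)\le e^{-s}+C\abs{Y-\Theta X}\le1-s/2
\]
outside an event of probability $o(1)$. In that case $\ell(Y)>\beta s$, by \eqref{E-cap}. Also by \eqref{E-cap}, the probability that the search stops at a time $t<s/\epsilon$ with $\ell(y_t)\le\beta s$ is at most $(s/\epsilon+1)\,C(\beta s)^n\le C\beta^n$. Together with \eqref{E-away}, this yields
\[
\Prob(A)\le\Prob(\ell(Y)\le\beta s)+\frac{\Exp[\ell(Y)1_A]}{\beta s}\le C\beta^n+o(1).
\]
As $\beta$ and $\delta$ are arbitrary, $Y\to p$ in probability. Since $\Exp\abs{X-Y}\to0$, also $X\to p$.
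\end{proof}

\section{Conclusions}\label{S6}

Aspiration learning does not need coinciding interests to be efficient, or symmetry to be fair. Applied to multistage strategies, it reaches the Pareto frontier of every finite game, and under the conditions of Theorems~\ref{T-egal} and~\ref{T-common} it maximizes the smallest gain over random play. In large random games it produces either Kalai's or Nash's solution, depending on the size of the trembles relative to $\epsilon^{1/(n+1)}$.

These results are asymptotic. The step size in \eqref{E-par} is exponentially small in $k$, and we claim no practical rate of convergence. All the theorems take $c$ large, and Theorem~\ref{T-random} takes its limits in $m$, $h$ and $c$ before those in $\epsilon$ and $\zeta$. The reference point is random play, so the selected payoff need not be an equilibrium payoff; see \cite{SM} on the incentive to deviate from welfare-maximizing rules. Two selection problems remain open: the limit under independent trembles for three or more players when $F$ fails to be non-leveled, and the limit in random games when $\zeta$ is of the order of $\epsilon^{1/(n+1)}$.

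\end{document}
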